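\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cH}{H}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Direct Images on Elliptic Curves: Harder--Narasimhan Polygons and Unbounded Instability in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
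\maketitle

\begin{abstract}
Beauville conjectured that the direct image of a general vector bundle under a cover of an elliptic curve is semistable. This is shown to fail in every rank, and by an arbitrarily large amount: in each rank the Harder--Narasimhan polygons of general direct images have unbounded height. The proof rests on an exact formula for a part of these polygons. Explicit examples are given.
\end{abstract}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Direct images under finite maps are a basic source of vector bundles on a curve. For instance, a general bundle is the direct image of a line bundle on a suitable cover (cf.\ \cite{BNR89}). What happens if the cover $\pi\colon X\rightarrow Y$ is prescribed and the bundle on $X$ is general? Beauville conjectured in \cite{Beau00} (see also \cite[Conj.\ 6.5]{Beau06}) that the direct image is then semistable if $Y$ has genus one and stable if $Y$ has genus at least two. He proved this for \'etale covers, for covers of small degree and for line bundles of small Euler characteristic. In \cite{CLV24} Coskun, Larson and Vogt proved it for the general member of every component of the Hurwitz space. The statement for arbitrary covers is listed as open in their survey \cite{CLV26}.

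In this article we disprove the conjecture over elliptic curves, together with two natural weakenings of it. The conjecture for line bundles implies the conjecture in all ranks, so one might hope to rescue it by restricting to bundles of rank larger than some absolute constant. One might also hope that the Harder--Narasimhan polygon always stays within a bounded distance of a straight line. Both hopes fail, even in combination.

The relevant invariant is the largest number $w$ such that $Y^w$ is an isogeny factor of the Jacobian of $X$. Fix $X$ with $w\geq2$, a rank $r$ and $\varepsilon>0$. We prove that for almost all covers $\pi\colon X\rightarrow Y$ and a positive proportion of all degrees $d$, the direct image $\mc{E}$ of \emph{every} bundle of rank $r$ and degree $d$ has a subbundle $\mc{F}$ with
\[\deg\mc{F}-\mu(\mc{E})\rk\mc{F}>\tfrac14\sqrt{\lfloor w/2\rfloor}-\varepsilon.\]
For a positive proportion of the degrees we also obtain $\rk\mc{E}\cdot(\mu_{\max}(\mc{E})-\mu(\mc{E}))>w-1-\varepsilon$. This is Theorem \ref{thmmain}. Every elliptic curve has covers with $w$ as large as we like. Furthermore, we exhibit a single curve of genus two with covers of degree $2k^2+2$ for which the conjecture fails in all ranks $r<k/2$. Our results leave the case of a base of genus at least two open.

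The underlying phenomenon was discovered by Raynaud in \cite{Ray82}: the restriction of an ample semihomogeneous bundle from the Jacobian to the curve may have sections in every twist although its Euler characteristic is negative. Raynaud-type bundles were tested against bundles of higher rank in \cite{Pop99} and \cite{Hei07}. Jiang and Pareschi computed in \cite[Sect.\ 7]{JP20} the generic number of sections of the structure sheaf of an Abel--Jacobi curve twisted by a rational multiple of the theta class. We extend this computation to general bundles of any rank and to twists in other directions of the N\'eron--Severi group. The link with Beauville's conjecture is the observation that, modulo line bundles, the twists coming from $Y$ along a long map $\pi$ approximate the twists needed for Raynaud's phenomenon.

Here is the plan of the article. Chapter \ref{secprelim} contains the necessary facts on classes on abelian varieties (Section \ref{subsecgeom}), on semihomogeneous bundles (Section \ref{subsecsemi}) and on slopes over an elliptic curve (Section \ref{subsecslopes}). In Chapter \ref{secpicard} we resolve the Picard sheaf of a general bundle (Section \ref{subsecres}) and use the resolution to count homomorphisms (Section \ref{subseccount}). Chapter \ref{seccovers} deals with covers of elliptic curves. We compute Harder--Narasimhan polygons in Section \ref{subsecHN}, prove the main theorem in Section \ref{subsecalmost} and construct explicit covers in Section \ref{subsecexplicit}.

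\subsection*{Notations and conventions}
\begin{itemize}
\item We work over $\CC$. Curves are smooth, projective and connected.
\item The stack of vector bundles of given rank and degree on a curve is irreducible. A property holds for a \emph{general} bundle if it holds on a non-empty open substack.
\item We write $\mu=\deg/\rk$ for the slope, and $\mu_{\max}$ and $\mu_{\min}$ for the extreme slopes of the Harder--Narasimhan filtration. We set $\hom:=\dim\Hom$.
\item For an abelian variety $Z$ and $\eta\in\NS(Z)_\QQ$ we denote by $\varphi_\eta\in\Hom(Z,\Pic^0Z)_\QQ$ the associated homomorphism. Dual homomorphisms carry a hat.
\item A vector bundle $\mc{H}$ on an abelian variety is $\mathrm{IT}_0$ if $\cH^j(\mc{H}\otimes\beta)=0$ for all $j>0$ and all $\beta\in\Pic^0$.
\item The coefficient of $t^j$ in a power series $F$ is denoted by $[t^j]F$.
\end{itemize}

\section{Preliminaries}\label{secprelim}
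Let $X$ be a curve of genus $g\geq2$. We fix a morphism $f\colon X\rightarrow Z$ to an abelian variety of dimension $w\geq1$ such that $f^\star\colon\cH^0(Z,\Omega_Z)\rightarrow\cH^0(X,\omega_X)$ is injective.

\subsection{Geometric Considerations}\label{subsecgeom}
Set $B:=\Pic^0Z$. The homomorphism $f^\star\colon B\rightarrow\Pic^0X$ has finite kernel. Hence the principal polarisation pulls back to an ample class on $B$, which we call $\theta$. For $\eta\in\NS(Z)_\RR$ we write $\eta.X:=\deg f^\star\eta$.

The space $\cH^0(X,\omega_X)$ carries the Hermitian product $i\int_X\omega\wedge\overline{\omega'}$. By the spectral theorem every $\eta\in\NS(Z)_\RR$ can be written as
\[\eta=\sum_{j=1}^wx_j\cdot i\,\omega_j\wedge\overline{\omega}_j,\qquad x_j\in\RR,\]
where the $\omega_j$ are holomorphic one-forms on $Z$ whose pullbacks to $X$ are orthonormal. We call $x_1,\dots,x_w$ the \emph{eigenvalues} of $\eta$. They depend continuously on $\eta$, they are all positive if and only if $\eta$ is ample, and
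\begin{equation}\label{eqtrace}
\eta.X=x_1+\dots+x_w.
\end{equation}
If $\eta$ is rational and ample, there is a unique ample class $\kappa\in\NS(B)_\QQ$ with $\varphi_\kappa=\varphi_\eta^{-1}$. We call it the \emph{inverse} of $\eta$. It satisfies $(\eta^w/w!)(\kappa^w/w!)=1$.

\begin{lem}\label{lemeigen}
We have $(\kappa-s\theta)^w=\kappa^w\prod_j(1-sx_j)$ as polynomials in $s$. The class $\kappa-s\theta$ is ample if $sx_j<1$ for all $j$.
\end{lem}

\begin{proof}
It suffices to show that the eigenvalues of the Hermitian form $\theta$ with respect to $\kappa$ are the $x_j$. Identify the Jacobian $J$ of $X$ with its dual and let $u\colon J\rightarrow Z$ be induced by $f$. Then $\varphi_\theta=u\hat{u}$, so we are looking for the eigenvalues of $\varphi_\kappa^{-1}\varphi_\theta=\varphi_\eta u\hat{u}$ on the Lie algebra of $B$. These are the non-zero eigenvalues of $\hat{u}\varphi_\eta u$, that is, of $u^\star\eta$ with respect to the principal polarisation. The latter equals $\sum i\,\omega\wedge\overline{\omega}$, where $\omega$ runs through any orthonormal basis of $\cH^0(X,\omega_X)$. The claim follows.
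\end{proof}

\subsection{Semihomogeneous Bundles}\label{subsecsemi}
We only need a special kind of semihomogeneous bundles.

\begin{defi}
Let $\eta\in\NS(Z)_\QQ$. A bundle on $Z$ is \emph{of type $\eta$} if it is a direct sum of bundles $\nu_\star\mc{N}$, where $\nu\colon Z'\rightarrow Z$ is an isogeny and $\mc{N}$ is a line bundle with $c_1(\mc{N})=\nu^\star\eta$.
\end{defi}

Denote by $\Phi\colon\mathrm{D}^b(Z)\rightarrow\mathrm{D}^b(B)$ the Fourier--Mukai transform given by the Poincar\'e bundle. It is an equivalence by \cite[Thm.\ 2.2]{Muk81}.

\begin{lem}\label{lemFM}
Let $\mc{S}$ be of type $\eta$, where $\eta$ is ample with inverse $\kappa$. Then $\mc{T}:=\Phi(\mc{S})$ is a vector bundle in degree zero, and there is an isogeny $\psi\colon B'\rightarrow B$ such that $\psi^\star\mc{T}^\vee$ is a direct sum of line bundles of class $\psi^\star\kappa$. Furthermore,
\[\ch(\mc{T}^\vee)=\rk\mc{T}\cdot e^\kappa\quad\text{and}\quad\rk\mc{T}\cdot\frac{\kappa^w}{w!}=\rk\mc{S}.\]
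\end{lem}

\begin{proof}
We may assume that $\mc{S}=\nu_\star\mc{N}$. By \cite[(3.4) and Prop.\ 3.11]{Muk81} the transform $\widehat{\mc{N}}$ of the ample line bundle $\mc{N}$ is a vector bundle of rank $\chi(\mc{N})$, the pullback $\varphi_{\mc{N}}^\star\widehat{\mc{N}}$ is a direct sum of copies of $\mc{N}^\vee$, and $\mc{T}\simeq\hat{\nu}^\star\widehat{\mc{N}}$. Choose $\psi$ such that $\hat{\nu}\psi$ factors through $\varphi_{\mc{N}}$. Then $\psi^\star\mc{T}^\vee$ is a direct sum of line bundles of class $\psi^\star\kappa'$, where
\[\varphi_{\kappa'}=\nu\varphi_{\mc{N}}^{-1}\hat{\nu}=\nu(\hat{\nu}\varphi_\eta\nu)^{-1}\hat{\nu}=\varphi_\eta^{-1}.\]
Thus $\kappa'=\kappa$, which also gives the Chern character. The last formula follows from $\rk\mc{T}=\chi(\mc{N})=\deg\nu\cdot\eta^w/w!$.
\end{proof}

\subsection{Slopes and Polygons}\label{subsecslopes}
Let $Y$ be an elliptic curve with origin $o$, and let $\mc{E}$ be a vector bundle on $Y$ whose Harder--Narasimhan factors have ranks $r_i$ and slopes $\mu_i$. For $\lambda\in\RR$ we set
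\[\rho_{\mc{E}}(\lambda):=\max_{\mc{F}\subseteq\mc{E}}(\deg\mc{F}-\lambda\rk\mc{F})=\sum_{\mu_i>\lambda}r_i(\mu_i-\lambda).\]
This function is the Legendre transform of the Harder--Narasimhan polygon. It is Lipschitz with constant $\rk\mc{E}$, and it satisfies
\begin{equation}\label{eqrhodual}
\rho_{\mc{E}}(\lambda)-(\deg\mc{E}-\lambda\rk\mc{E})=\sum_{\mu_i<\lambda}r_i(\lambda-\mu_i).
\end{equation}
The \emph{height} $\hgt(\mc{E}):=\rho_{\mc{E}}(\mu(\mc{E}))$ is the largest vertical distance between the polygon and its chord. It vanishes if and only if $\mc{E}$ is semistable.

For a homomorphism $a\colon Z\rightarrow Y$ we write $[a]\in\NS Z$ for the class of $a^\star\mc{O}_Y(o)$.

\begin{lem}\label{lemtest}
For every $\lambda\in\QQ$ there is a non-zero vector bundle $\mc{A}$ on $Y$ such that
\[\hom(\mc{A},\mc{E})=\rk\mc{A}\cdot\rho_{\mc{E}}(\lambda)\]
and such that $a^\star\mc{A}\otimes\mc{M}^\vee$ is of type $\lambda[a]-c_1(\mc{M})$ for all $a\in\Hom(Z,Y)$ and $\mc{M}\in\Pic Z$.
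\end{lem}

\begin{proof}
Choose an integer $e>0$ with $e^2\lambda\in\ZZ$ and let $e_Y$ be multiplication by $e$. Set $\mc{A}:=e_{Y\star}\mc{L}$, where $\mc{L}$ is a general line bundle of degree $e^2\lambda$. Then $\rk\mc{A}=e^2$. Since $e_Y$ is \'etale, we have $\Hom(\mc{A},\mc{E})\cong\cH^0(e_Y^\star\mc{E}\otimes\mc{L}^\vee)$. The Harder--Narasimhan filtration splits on an elliptic curve, so $e_Y^\star\mc{E}\otimes\mc{L}^\vee$ is a direct sum of semistable bundles of degrees $e^2r_i(\mu_i-\lambda)$. For a summand of positive degree, $h^0$ equals the degree. The other summands have no sections, in degree zero because $\mc{L}$ is general. This proves the first assertion.

By base change, $a^\star\mc{A}\otimes\mc{M}^\vee$ is the direct image of $\mathrm{pr}_2^\star\mc{L}\otimes\mathrm{pr}_1^\star\mc{M}^\vee$ under the \'etale cover $\mathrm{pr}_1\colon Z\times_{Y,e_Y}Y\rightarrow Z$. This line bundle has class $\mathrm{pr}_1^\star(\lambda[a]-c_1(\mc{M}))$, and on each connected component $\mathrm{pr}_1$ is an isogeny for a suitable origin.
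\end{proof}

\section{Picard Sheaves}\label{secpicard}
The aim of this chapter is to compute $\hom(f^\star\mc{S},\mc{W})$ for a bundle $\mc{S}$ of type $\eta$ and a general bundle $\mc{W}$ on $X$. Throughout, $\mc{W}$ has rank $r$ and Euler characteristic $c\geq1$.

\subsection{A Resolution}\label{subsecres}
\begin{defi}
We call $\mc{W}$ \emph{regular} if the closed set
\[\Sigma_{\mc{W}}:=\{\alpha\in B\mid\cH^1(X,\mc{W}\otimes f^\star\alpha)\neq0\}\]
is empty or has codimension at least $c+1$ in $B$.
\end{defi}

\begin{lem}\label{lemregular}
A general bundle $\mc{W}$ is regular.
\end{lem}

\begin{proof}
Regularity is an open condition because $B$ is projective. So we have to find one regular bundle. Set $\mc{U}:=\mc{W}^\vee\otimes\omega_X$, so that $\chi(\mc{U})=-c$. By \cite[Prop.\ 3.5]{Lau88} a general $\mc{U}$ is very stable, i.e.\ it admits no non-zero nilpotent map $\mc{U}\rightarrow\mc{U}\otimes\omega_X$. By Serre duality we then have $\cH^1(\mc{L}^\vee\otimes\mc{U}/\mc{L})=0$ for every saturated line subbundle $\mc{L}\subseteq\mc{U}$. Hence those of degree $\delta$, if there are any, form a family of dimension
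\[\chi(\mc{L}^\vee\otimes\mc{U}/\mc{L})=g-1-c-r\delta.\]
If $\beta\in\Pic^0X$ satisfies $\cH^1(\mc{W}\otimes\beta)\neq0$, then $\beta$ is a subsheaf of $\mc{U}$. Thus $\beta\simeq\mc{L}(-D)$, where $\mc{L}\subseteq\mc{U}$ is saturated of some degree $\delta\geq0$ and $D$ is effective of degree $\delta$. The set of these $\beta$ therefore has dimension at most $g-1-c$. A general translate of this set pulls back to a subset of $B$ which is empty or of codimension at least $c+1$. So a general twist of $\mc{W}$ by a line bundle of degree zero is regular.
\end{proof}

Let $\mc{P}$ be the pullback of the Poincar\'e bundle to $X\times B$, and let $p$ and $q$ be the projections to $X$ and $B$. The \emph{Picard sheaf} of $\mc{W}$ is
\[\mc{K}:=q_\star(p^\star\mc{W}\otimes\mc{P}).\]
Choose a non-zero reduced effective divisor $D$ on $X$ such that $\cH^1(\mc{W}(D)\otimes f^\star\alpha)=0$ for all $\alpha\in B$, and set $\ell:=r\deg D$. Then $\Phi(f_\star\mc{W})$ is represented by the complex of vector bundles
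\[\mc{G}:=q_\star(p^\star\mc{W}(D)\otimes\mc{P})\xrightarrow{\ \mathrm{ev}\ }\mc{Q}:=q_\star(p^\star(\mc{W}(D)|_D)\otimes\mc{P})\]
in degrees zero and one. The kernel of $\mathrm{ev}$ is $\mc{K}$, and $\mathrm{ev}$ fails to be surjective exactly along $\Sigma_{\mc{W}}$. The bundle $\mc{Q}$ is a direct sum of $\ell$ line bundles from $\Pic^0B$. The Grothendieck--Riemann--Roch theorem gives (cf.\ \cite[Ch.\ VIII, \S2]{ACGH85})
\begin{equation}\label{eqchG}
\ch(\mc{G})=\ell+c-r\theta.
\end{equation}

The next lemma is an instance of the preservation of vanishing due to Pareschi and Popa (cf.\ \cite[Prop.\ 3.1]{PP11}). In our situation it has a short direct proof.

\begin{lem}\label{lemIT}
If a vector bundle $\mc{H}$ on $B$ is $\mathrm{IT}_0$, then so is $\bigwedge^s\mc{G}^\vee\otimes\mc{H}$ for all $s\geq0$.
\end{lem}

\begin{proof}
Exterior powers are direct summands of tensor powers, so by induction it is enough to treat $\mc{G}^\vee\otimes\mc{H}$. Set $\mc{U}':=\mc{W}(D)^\vee\otimes\omega_X$. Relative duality gives $\mc{G}^\vee\simeq Rq_\star(p^\star\mc{U}'\otimes\mc{P}^\vee)[1]$. For $\beta\in\Pic^0B$ the higher direct images of $\mc{P}^\vee\otimes q^\star(\mc{H}\otimes\beta)$ under $p$ vanish, because $\mc{H}$ is $\mathrm{IT}_0$. Hence
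\[\cH^j(B,\mc{G}^\vee\otimes\mc{H}\otimes\beta)\cong\cH^{j+1}\big(X,\mc{U}'\otimes p_\star(\mc{P}^\vee\otimes q^\star(\mc{H}\otimes\beta))\big).\]
This is zero for $j>0$ since $X$ is a curve.
\end{proof}

\begin{prop}\label{propres}
Let $\mc{W}$ be regular. There is an exact sequence
\[0\rightarrow\mc{C}_{c-1}\rightarrow\dots\rightarrow\mc{C}_0\rightarrow\mc{K}\rightarrow0,\qquad
\mc{C}_i:={\textstyle\bigwedge^{c-1-i}}\mc{G}^\vee\otimes\det\mc{G}\otimes(S^i\mc{Q}\otimes\det\mc{Q})^\vee.\]
Furthermore, we have
\[\ch(\mc{K})=[t^{c-1}]\,(1+t)^c\exp\Big(-\frac{r\theta}{1+t}\Big).\]
\end{prop}

\begin{proof}
The Buchsbaum--Rim complex of a map between vector bundles of ranks $\ell+c$ and $\ell$ on a smooth variety resolves the cokernel, provided that the locus where the map is not surjective is empty or has codimension $c+1$ (cf.\ \cite[Thm.\ A2.10]{Eis95}). This applies to $\mathrm{ev}$. To the left of $\mc{G}\rightarrow\mc{Q}$ the complex has the terms
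\[{\textstyle\bigwedge^{\ell+1+i}}\mc{G}\otimes(S^i\mc{Q}\otimes\det\mc{Q})^\vee\simeq\mc{C}_i,\qquad0\leq i\leq c-1.\]
This yields the exact sequence.

By (\ref{eqchG}) the $m$-th Adams operation applied to $\mc{G}^\vee$ has Chern character $\ell+c+mr\theta$. Newton's formula gives
\[\sum_st^s\ch({\textstyle\bigwedge^s}\mc{G}^\vee)=\exp\Big(\sum_{m\geq1}\frac{(-1)^{m-1}t^m}{m}(\ell+c+mr\theta)\Big)=(1+t)^{\ell+c}\exp\Big(\frac{r\theta t}{1+t}\Big).\]
We also have $\sum_i(-t)^i\ch(S^i\mc{Q}^\vee)=(1+t)^{-\ell}$ and $\ch(\det\mc{G}\otimes\det\mc{Q}^\vee)=e^{-r\theta}$. The alternating sum of the $\ch(\mc{C}_i)$ is the coefficient of $t^{c-1}$ in the product of these three expressions.
\end{proof}

\subsection{Counting Homomorphisms}\label{subseccount}
For real numbers $p_1,\dots,p_w$ we define $b_0,\dots,b_w$ and $R_c$ by
\[\sum_jb_jt^j:=\prod_{i=1}^w(1-p_i+p_it),\qquad R_c(p_1,\dots,p_w):=\sum_{j<c}(c-j)b_j.\]
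Since $\sum_jb_j=1$ and $\sum_jjb_j=\sum_ip_i$, we have
\begin{equation}\label{eqRdual}
R_c(p_1,\dots,p_w)-\Big(c-\sum_ip_i\Big)=\sum_{j>c}(j-c)b_j.
\end{equation}
If $0<p_i<1$ for all $i$, then $b_0,\dots,b_w$ are all positive. In this case $b_j$ is the probability that exactly $j$ out of $w$ independent events of probabilities $p_i$ occur.

\begin{thm}\label{thmhom}
Let $\mc{W}$ be regular, and let $\mc{S}$ be of type $\eta$. Assume that the eigenvalues of $\eta$ satisfy $0<x_i<1/r$ for all $i$. Then
\[\hom(f^\star\mc{S},\mc{W})=\rk\mc{S}\cdot R_c(rx_1,\dots,rx_w).\]
\end{thm}

\begin{proof}
Let $\kappa$, $\mc{T}$ and $\psi$ be as in Lemma \ref{lemFM}. The complex $\Phi(f_\star\mc{W})$ lives in non-negative degrees and its cohomology sheaf in degree zero is $\mc{K}$. Adjunction and Mukai's equivalence therefore give
\[\Hom_X(f^\star\mc{S},\mc{W})\cong\Hom_Z(\mc{S},f_\star\mc{W})\cong\Hom_{\mathrm{D}^b(B)}(\mc{T},\Phi(f_\star\mc{W}))\cong\cH^0(B,\mc{K}\otimes\mc{T}^\vee).\]
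By Lemma \ref{lemeigen} the class $\kappa-r\theta$ is ample. Hence $\psi^\star(\det\mc{G}\otimes\mc{T}^\vee)$ is a direct sum of ample line bundles. As pullback along $\psi$ is injective on cohomology, $\det\mc{G}\otimes\mc{T}^\vee$ is $\mathrm{IT}_0$. By Lemma \ref{lemIT} all the bundles $\mc{C}_i\otimes\mc{T}^\vee$ are $\mathrm{IT}_0$. They form a left resolution of $\mc{K}\otimes\mc{T}^\vee$, so this sheaf has no higher cohomology.

It remains to compute its Euler characteristic. Set $p_i:=rx_i$. Using Proposition \ref{propres} and Lemmata \ref{lemFM} and \ref{lemeigen}, we find
\begin{align*}
\chi(\mc{K}\otimes\mc{T}^\vee)&=\rk\mc{T}\cdot[t^{c-1}]\,\frac{(1+t)^c}{w!}\Big(\kappa-\frac{r\theta}{1+t}\Big)^w\\
&=\rk\mc{S}\cdot[t^{c-1}]\,(1+t)^c\prod_i\Big(1-p_i+p_i\frac{t}{1+t}\Big)\\
&=\rk\mc{S}\cdot\sum_jb_j\,[t^{c-1}]\,t^j(1+t)^{c-j}.
\end{align*}
The last coefficient equals $c-j$ if $j<c$ and vanishes otherwise.
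\end{proof}

\section{Covers of Elliptic Curves}\label{seccovers}
We now apply Theorem \ref{thmhom} to bundles $\mc{S}$ which, up to a line bundle, come from an elliptic curve $Y$.

\subsection{Harder--Narasimhan Polygons}\label{subsecHN}
Let $a\colon Z\rightarrow Y$ be a non-zero homomorphism. Then $\pi:=a\circ f\colon X\rightarrow Y$ is a cover of degree $n=[a].X$. In this section we fix a rank $r$, a line bundle $\mc{M}$ on $Z$ and $\lambda\in\QQ$ subject to the following condition:
\[\text{The eigenvalues }x_i\text{ of }\eta:=\lambda[a]-c_1(\mc{M})\text{ satisfy }0<x_i<1/r.\tag{$\star$}\]
Set $p_i:=rx_i$. For an integer $c\geq1$ we consider bundles $\mc{V}$ of rank $r$ on $X$ with $\chi(\mc{V}\otimes f^\star\mc{M}^\vee)=c$. These are the bundles of degree
\begin{equation}\label{eqdegree}
d=c+r\,(c_1(\mc{M}).X+g-1).
\end{equation}
The direct image $\mc{E}:=\pi_\star\mc{V}$ has rank $rn$ and degree $\chi(\mc{V})=c+r\,c_1(\mc{M}).X$. By (\ref{eqtrace}) we get
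\begin{equation}\label{eqmean}
rn\,(\mu(\mc{E})-\lambda)=\deg\mc{E}-\lambda\rk\mc{E}=c-\sum_ip_i.
\end{equation}

\begin{prop}\label{propHN}
Every bundle $\mc{V}$ of rank $r$ and degree $d$ satisfies
\[\rho_{\pi_\star\mc{V}}(\lambda)\geq R_c(p_1,\dots,p_w).\]
Equality holds if $\mc{V}\otimes f^\star\mc{M}^\vee$ is regular, in particular if $\mc{V}$ is general.
\end{prop}

\begin{proof}
Choose $\mc{A}$ for $\pi_\star\mc{V}$ and $\lambda$ as in Lemma \ref{lemtest}. Then $\mc{S}:=a^\star\mc{A}\otimes\mc{M}^\vee$ is of type $\eta$, and with $\mc{W}:=\mc{V}\otimes f^\star\mc{M}^\vee$ adjunction yields
\[\rk\mc{S}\cdot\rho_{\pi_\star\mc{V}}(\lambda)=\hom(\mc{A},\pi_\star\mc{V})=\hom(f^\star\mc{S},\mc{W}).\]
If $\mc{W}$ is regular, we conclude by Theorem \ref{thmhom}. For an arbitrary $\mc{W}$ we keep $\mc{S}$ fixed and use Lemma \ref{lemregular} and upper semicontinuity.
\end{proof}

\begin{cor}\label{corunstable}
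Let $1\leq c\leq w-1$. For every bundle $\mc{V}$ of rank $r$ and degree $d$ the direct image $\mc{E}$ is not semistable. More precisely, we have
\[\mu_{\min}(\mc{E})<\lambda<\mu_{\max}(\mc{E})\quad\text{and}\quad\hgt(\mc{E})\geq R_c(p_1,\dots,p_w)-\Big|c-\sum_ip_i\Big|.\]
\end{cor}

\begin{proof}
We have $\rho_{\mc{E}}(\lambda)\geq cb_0>0$, whence $\mu_{\max}(\mc{E})>\lambda$. By (\ref{eqRdual}) and (\ref{eqmean}) the left hand side of (\ref{eqrhodual}) is at least $(w-c)b_w>0$, whence $\mu_{\min}(\mc{E})<\lambda$. The bound on the height follows from (\ref{eqmean}) and the Lipschitz property of $\rho_{\mc{E}}$.
\end{proof}

\subsection{Almost All Covers}\label{subsecalmost}
We fix $X$ and $Y$ and show that $(\star)$ can be satisfied for most maps between them. Up to translations of $Y$, which do not affect Harder--Narasimhan polygons, the covers $X\rightarrow Y$ are the non-zero elements of the lattice $\Lambda:=\Hom(J,Y)$, where $J$ is the Jacobian of $X$. Let $Z$ be the quotient of $J$ by the identity component of $\bigcap_{a\in\Lambda}\ker a$, and let $f\colon X\rightarrow Z$ be induced by an Abel--Jacobi map. Then $\Lambda=\Hom(Z,Y)$, and $w=\dim Z$ is the largest number such that $Y^w$ is an isogeny factor of $J$. We assume that $w\geq2$.

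\begin{defi}
A property holds for \emph{almost all covers} $X\rightarrow Y$ if it holds for all $a\in\Lambda$ outside the zero sets of finitely many non-zero quadratic forms on $\Lambda$.
\end{defi}

Such a set of covers has density one when $\Lambda$ is ordered by the degree. If $\Lambda\cong\ZZ^2$, only finitely many covers and their multiples are excluded.

Let $\Gamma\subseteq\NS Z$ be the subgroup generated by the classes $[a]$, $a\in\Lambda$. It is a lattice in the real vector space $\Gamma_\RR$.

\begin{lem}\label{lemdense}
Let $U\subseteq\Gamma_\RR$ be open and non-empty. There is a constant $\delta>0$ such that, for almost all $a\in\Lambda$, the set of $\lambda\in[0,1]$ with $\lambda[a]\in U+\Gamma$ has measure at least $\delta$.
\end{lem}

\begin{proof}
This is Weyl's method. Choose a smooth function $h\geq0$ on the torus $\Gamma_\RR/\Gamma$ which has mean value one and is supported in the image of $U$. Its Fourier coefficients $\hat{h}(\xi)$, $\xi\in\Hom(\Gamma,\ZZ)$, are absolutely summable. So there is a finite set $I$ of non-zero $\xi$ such that $\sum_{\xi\notin I\cup\{0\}}|\hat{h}(\xi)|<\frac12$.

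For $\xi\in I$ the function $a\mapsto\xi([a])$ is a quadratic form by the theorem of the cube. It is non-zero because the classes $[a]$ generate $\Gamma$. If none of these forms vanishes at $a$, then
\[\int_0^1h(\lambda[a])\,d\lambda=\sum_{\xi([a])=0}\hat{h}(\xi)\geq\frac12.\]
Hence we can take $\delta=1/(2\max h)$.
\end{proof}

\begin{lem}\label{lemalleigen}
All $w$-tuples of real numbers occur as the eigenvalues of classes in $\Gamma_\RR$.
\end{lem}

\begin{proof}
The space $\Lambda_\QQ$ has dimension $w$ over the field $\End(Y)_\QQ$ and carries the positive definite Hermitian form $(a,a')\mapsto a\circ\widehat{a'}$, where $a$ and $a'$ are considered as maps from $J$. Choose an orthogonal basis $a_1,\dots,a_w\in\Lambda$, and let $n_i:=[a_i].X$. If $\omega$ is a holomorphic one-form on $Y$ with $i\int_Y\omega\wedge\overline{\omega}=1$, its pullbacks to $X$ along the $a_i$ are orthogonal of squared norms $n_i$. Thus $\sum_ix_i[a_i]/n_i$ has the eigenvalues $x_1,\dots,x_w$.
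\end{proof}

These two lemmata and Corollary \ref{corunstable} lead to our main result.

\begin{thm}\label{thmmain}
Let $Y$ be an elliptic curve which occurs with multiplicity $w\geq2$ in the Jacobian of $X$. Let $r\geq1$ and $\varepsilon>0$. There is a constant $\delta>0$ with the following property. For almost all covers $\pi\colon X\rightarrow Y$, setting $n:=\deg\pi$, each of the following statements holds for at least $\delta n$ residue classes $d$ modulo $rn$:
\begin{enumerate}
\item[a)] For every bundle $\mc{V}$ of rank $r$ and degree $d$, the bundle $\pi_\star\mc{V}$ is not semistable and
\[rn\,\big(\mu_{\max}(\pi_\star\mc{V})-\mu(\pi_\star\mc{V})\big)>w-1-\varepsilon.\]
\item[b)] For every bundle $\mc{V}$ of rank $r$ and degree $d$, the bundle $\pi_\star\mc{V}$ is not semistable and
\[\hgt(\pi_\star\mc{V})>\tfrac14\sqrt{\lfloor w/2\rfloor}-\varepsilon.\]
\end{enumerate}
\end{thm}

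\begin{proof}
By the projection formula both statements only depend on $d$ modulo $rn$. In each case we choose $c$ and a set $U\subseteq\Gamma_\RR$ of classes whose rescaled eigenvalues $p_i=rx_i$ lie in the interval $(0,1)$.

For a) we take $c=1$ and define $U$ by the additional condition $\sum_ip_i>w-\varepsilon$.

For b) we take $c=m:=\lfloor w/2\rfloor$ and define $U$ by the additional condition
\[R_m(p_1,\dots,p_w)-\Big|m-\sum_ip_i\Big|>\tfrac14\sqrt{m}-\varepsilon.\]
To see that this can be satisfied, let $p_1=\dots=p_{2m}=\frac12$ and, if $w$ is odd, let $p_w$ tend to zero. The left hand side tends to
\[4^{-m}\sum_{j<m}(m-j)\binom{2m}{j}=\frac{m}{2}\binom{2m}{m}4^{-m}\geq\frac{\sqrt{m}}{4}.\]

In both cases $U$ is open, and it is non-empty by Lemma \ref{lemalleigen}. Suppose that $\lambda[a]-\gamma\in U$ for some $\lambda\in\RR$ and $\gamma\in\Gamma$. Keeping $\gamma$ fixed, we may move $\lambda$ to a rational number. If $\mc{M}$ is a line bundle of class $\gamma$, then $(\star)$ holds. By Corollary \ref{corunstable} and equation (\ref{eqmean}), the required statement is true for $d=c+r(\gamma.X+g-1)$.

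Finally, we count these degrees. By Lemma \ref{lemdense} there is a $\delta_0>0$ such that, for almost all $a$, a suitable $\gamma$ exists for a set of $\lambda\in[0,1]$ of measure at least $\delta_0$. By (\ref{eqtrace}) we always have $0<n\lambda-\gamma.X<w$. So the residue of $\gamma.X$ modulo $n$ confines $\lambda\in\RR/\ZZ$ to a set of measure at most $w/n$. Hence at least $\delta_0n/w$ residues occur, and they give distinct residues $d$ modulo $rn$.
\end{proof}

\begin{exa}\label{exaXw}
Every elliptic curve occurs with arbitrarily large multiplicity. Write $Y$ as $y^2=Q(x)$ with a quartic $Q$, and choose $s_1,\dots,s_w\in\CC$ such that the polynomials $Q_i(x):=Q(x+s_i)$ are pairwise coprime. Let $X_w$ be the curve with function field $\CC(x,\sqrt{Q_1},\dots,\sqrt{Q_w})$. It has maps $f_1,\dots,f_w$ to $Y$, each of degree $2^{w-1}$. The pulled back one-forms $dx/\sqrt{Q_i}$ belong to distinct characters of the Galois group $(\ZZ/2\ZZ)^w$. So they are orthogonal, and $Y^w$ is an isogeny factor of the Jacobian of $X_w$.
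\end{exa}

Finitely many properties which hold for almost all covers hold simultaneously for almost all covers. Thus Theorem \ref{thmmain} applied to $X_w$ with $w$ large gives:

\begin{cor}
For every elliptic curve $Y$ and all positive integers $r_0$ and $C$ there is a cover $\pi\colon X\rightarrow Y$ with the following property: For each $r\leq r_0$ there is a degree $d$ such that $\hgt(\pi_\star\mc{V})>C$ for all bundles $\mc{V}$ of rank $r$ and degree $d$.
\end{cor}

\begin{rem}\label{remsharp}
If $r=1$ and the Jacobian is isogenous to $Y^g$, the constant $w-1=g-1$ in Theorem \ref{thmmain}a) is optimal. Indeed, let $\mc{L}$ be any line bundle and let $\mc{F}\subseteq\pi_\star\mc{L}$ be the first step of the Harder--Narasimhan filtration. The semistable bundle $\pi^\star\mc{F}$ maps non-trivially to $\mc{L}$. Hence $n\mu(\mc{F})\leq\deg\mc{L}=n\mu(\pi_\star\mc{L})+g-1$.
\end{rem}

\subsection{Explicit Covers}\label{subsecexplicit}
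Lemma \ref{lemdense} does not name any cover. To obtain explicit ones, let $f_1,\dots,f_w\colon X\rightarrow Y$, $w\geq2$, be maps along which a non-zero holomorphic one-form has linearly independent pullbacks. We take $Z=Y^w$ and $f=(f_1,\dots,f_w)$, and we set $\Delta:=\sum_i\deg f_i$.

A column vector $a\in\ZZ^w$ defines a homomorphism $Y^w\rightarrow Y$. There is a linear map from the real symmetric $w\times w$ matrices to $\NS(Y^w)_\RR$ sending $aa^t$ to $[a]$. It sends positive definite matrices to ample classes. It sends integral matrices to classes of line bundles, since these matrices are integral combinations of the $aa^t$.

For an integer $k\geq3$ define $(a_i)_{i\in\ZZ}$ by $a_0=0$, $a_1=1$ and $a_{i+1}=ka_i-a_{i-1}$.

\begin{prop}\label{propexplicit}
Let $\pi:=a_1f_1+\dots+a_wf_w$ and $n:=\deg\pi$. For every $r$ with $r\Delta<k-2$ there is a degree $d$ such that all bundles $\mc{V}$ of rank $r$ and degree $d$ satisfy
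\[rn\,\big(\mu(\pi_\star\mc{V})-\mu_{\min}(\pi_\star\mc{V})\big)>w-1-\frac{r\Delta}{k-2}.\]
\end{prop}

\begin{proof}
We have $a_{-s}=-a_s$ and $a_{s+t}=a_{s+1}a_t-a_sa_{t-1}$. In particular,
\begin{equation}\label{eqcheb}
a_{w+1}=a_{j+1}a_{w+1-j}-a_ja_{w-j}\quad\text{and}\quad a_{w+1-j}=a_wa_j-a_{w+1}a_{j-1}.
\end{equation}
Let $G$ be the tridiagonal $w\times w$ matrix with entries $k$ on the diagonal and $-1$ next to it. The recursion and the first identity in (\ref{eqcheb}) show that $(G^{-1})_{ij}=a_ia_{w+1-j}/a_{w+1}$ for $i\leq j$. Set $a:=(a_1,\dots,a_w)^t$ and $\lambda:=a_w/a_{w+1}$. The second identity gives
\[(\lambda aa^t-G^{-1})_{ij}=a_ia_{j-1}\in\ZZ\qquad\text{for }i\leq j.\]
So there is a line bundle $\mc{M}$ such that $\eta=\lambda[a]-c_1(\mc{M})$ is the class of $G^{-1}$.

The matrix $G-(k-2)\,\mathrm{id}$ is positive definite. Hence $\eta$ is ample and $\eta.X\leq\Delta/(k-2)<1/r$. By (\ref{eqtrace}) condition $(\star)$ holds. Now we apply Corollary \ref{corunstable} and equation (\ref{eqmean}) with $c=w-1$.
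\end{proof}

\begin{cor}
For every elliptic curve $Y$ and every $r_0\geq1$ there are a constant $C>0$ and covers $\pi$ of $Y$ of arbitrarily large degree $n$ with the following property: For each $r\leq r_0$ there is a degree $d$ such that all bundles $\mc{V}$ of rank $r$ and degree $d$ satisfy
\[\mu(\pi_\star\mc{V})-\mu_{\min}(\pi_\star\mc{V})>C\,\frac{\sqrt{\log n}}{rn}.\]
\end{cor}

\begin{proof}
Take the curve $X_w$ of Example \ref{exaXw}, so that $\Delta=w2^{w-1}$, and let $k:=2r_0\Delta+2$. The lower bound in Proposition \ref{propexplicit} is at least $w-\frac32$. We have $n=2^{w-1}\sum_{i=1}^wa_i^2$ and $1\leq a_i\leq k^{i-1}$. Thus $n$ tends to infinity with $w$, and $\log n=O(w^2)$.
\end{proof}

In the smallest case Proposition \ref{propHN} determines the rank and the degree of the destabilising quotient.

\begin{exa}
Let $X$ be the curve $y^2=x^6+1$ of genus two and let $Y$ be the curve $y^2=x^3+1$. The maps $f_1(x,y):=(x^2,y)$ and $f_2(x,y):=(x^{-2},yx^{-3})$ have degree two. They pull back $dx/y$ to $2x\,dx/y$ and $-2\,dx/y$. These forms are orthogonal, as they have opposite signs under $x\mapsto-x$. Hence the eigenvalues of the class of a symmetric matrix $H$ are those of $2H$.

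The cover $\pi:=f_1+kf_2$ has degree $n=2k^2+2$. Assume that $k>2r$. Let $\mc{M}$ have the class of $\left(\begin{smallmatrix}0&1\\1&k\end{smallmatrix}\right)$, so that $c_1(\mc{M}).X=2k$. Then $\eta$ is the class of
\[H=\begin{pmatrix}\lambda&k\lambda-1\\k\lambda-1&k(k\lambda-1)\end{pmatrix},\qquad\det H=k\lambda-1.\]
For $\lambda=1/k$ the eigenvalues of $\eta$ are $2/k$ and $0$. So $(\star)$ holds for all rational $\lambda$ slightly larger than $1/k$. We take $c=1$ and a general bundle $\mc{V}$ of rank $r$ and degree $2rk+r+1$. For these $\lambda$, Proposition \ref{propHN} and equations (\ref{eqrhodual}), (\ref{eqRdual}) and (\ref{eqmean}) give
\[\sum_{\mu_i<\lambda}r_i(\lambda-\mu_i)=p_1p_2=4r^2(k\lambda-1).\]
Thus $\pi_\star\mc{V}$, which has rank $2r(k^2+1)$ and degree $2rk+1$, has a last Harder--Narasimhan factor of rank $4r^2k$ and degree $4r^2$. For $r=2$ and $k=5$ this is a quotient of rank $80$ and degree $16$ of a bundle of rank $104$ and degree $21$.
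\end{exa}

The example shows that the conjecture can fail for a cover of degree $n$ in all ranks up to about $\sqrt{n/8}$. We do not know whether this order of growth is optimal. Nor do we know whether the constant $w-1$ in Theorem \ref{thmmain}a) is optimal beyond the case of Remark \ref{remsharp}.

\end{document}
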